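\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\W{\mathbb W}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\bL{\overline{\mathcal L}}
\newcommand\tX{\widetilde X}
\newcommand\tY{\widetilde Y}
\newcommand\tP{\widetilde{\mathcal P}}
\newcommand\q{\mathbf q}
\newcommand\D{\mathrm{D^b}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
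\DeclareMathOperator\End{End}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\per{per}
\DeclareMathOperator\adj{adj}

\title{Three new Calabi--Yau pairs of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08; 14J32; 14J45; 14C34}

\begin{document}

\begin{abstract}
Four deformation families of derived equivalent, non-birational pairs of Calabi--Yau $3$-folds of Picard rank one are known, and Kapustka, Rampazzo, and Samal have asked whether there are any more. I construct three more. The $3$-folds are free quotients of fibre products of del Pezzo manifolds, and each parametrizes two-dimensional sheaves on its partner. They also give new counterexamples to the birational Torelli problem.
\end{abstract}

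\maketitle

\section{Introduction}

The derived category of a Calabi--Yau $3$-fold need not determine its birational class. Many examples come from fibrations. In Picard rank one there are no fibrations, and examples are scarce. Up to deformation the following four pairs are known, where $e$ is the Euler characteristic of either member.
\begin{enumerate}
\item The Pfaffian and Grassmannian $3$-folds \cite{Rod,BC,KuzLines}, with $e=-98$.
\item The Reye congruence and the double quintic symmetroid \cite{HT}, with $e=-50$.
\item Dual intersections of two translates of $\Gr(2,5)$ in $\P^9$ \cite{OR,BCP}, with $e=-100$.
\item Miura's $3$-fold of degree $33$ and its partner of degree $21$ \cite{Miura,KRS}, with $e=-102$.
\end{enumerate}

The equivalence for the fourth pair was proved recently by Kapustka, Rampazzo, and Samal~\cite{KRS}. They ask whether this pair is the last of its kind, and suggest that it is, on the evidence of the tables of Calabi--Yau differential operators.

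In this paper I show that the list is not complete, by adding three families to it. Throughout, a Calabi--Yau $3$-fold is a smooth complex projective $3$-fold with trivial canonical bundle and $H^1(\cO)=0$. Like the Reye congruence, the new $3$-folds have non-trivial finite fundamental group.

\subsection{The $3$-folds}\label{sec.construction}
The input is a del Pezzo manifold $M$, with an action of a finite group~$G$ and a finite $G$-invariant morphism $\mu\colon M\to\P(V)$. There are three cases.
\[
\begin{array}{c|cccc}
 & U & M & V & G\\ \hline
\text{(A)} & \C^3 & \P(U)\times\P(U) & \Sym^2U & \Z/2\\
\text{(B)} & \C^2 & \P(U)\times\P(U)\times\P(U) & \Sym^3U & \Z/3\\
\text{(C)} & \C^4 & \P(U) & \C^4 & (\Z/2)^2
\end{array}
\]
In cases (A) and (B), $\mu$ multiplies vectors and $G$ permutes the factors cyclically. In case (C), $\mu$~squares the coordinates $u_0,\dots,u_3$, and $G$ changes the signs of an even number of $u_1,u_2,u_3$.

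The space $V$ carries a non-degenerate symmetric bilinear form. In case (C) it is the standard form. Otherwise it is induced by the standard form on $U$, so that
\[
\Big\langle \prod\nolimits_i u_i,\ \prod\nolimits_j v_j\Big\rangle=\per\big(\langle u_i,v_j\rangle\big),
\]
where $\per$ is the permanent. Write $g^T$ for the transpose of $g\in\GL(V)$ under this form, and put
\[
\tX_g=\big\{(u,u')\in M\times M\colon \mu(u)=g\,\mu(u')\big\},\qquad
X_g=\tX_g/G,\qquad Y_g=X_{(g^T)^{-1}},
\]
where $G$ acts diagonally.

\begin{prop}[Proposition~\ref{prop.invariants}]\label{key.invariants}
For general $g$, both $X_g$ and $Y_g$ are Calabi--Yau $3$-folds of Picard rank one, with the following invariants.
\[
\begin{array}{c|cccc}
 & \pi_1 & \text{\rm degree} & h^{2,1} & e\\ \hline
\text{\rm (A)} & \Z/2 & 18 & 19 & -36\\
\text{\rm (B)} & \Z/3 & 12 & 9 & -16\\
\text{\rm (C)} & (\Z/2)^3 & 2 & 9 & -16
\end{array}
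\]
\end{prop}

The degree is the cube of an ample generator of the Picard group modulo torsion. Neither $36$ nor $16$ divides any of $98$, $50$, $100$, $102$. So these $3$-folds are not deformations of those in the list above, nor of their free quotients.

\subsection{Derived equivalence}
In each case the function $\langle\mu(u),\mu(v)\rangle$ is, up to a constant, the determinant of a $2\times2$ or $3\times3$ matrix. The two copies of $M$ give two such matrices on $\tX_g\times\tX_{(g^T)^{-1}}$. Their cokernels are only projectively equivariant for $G\times G$, but the tensor product of the cokernels descends to a sheaf $\cP$ on $X_g\times Y_g$.

\begin{thm}[Theorem~\ref{thm.equiv}]\label{key.equiv}
For general $g$, the sheaf $\cP$ is the kernel of an equivalence
\[
\D(Y_g)\overset{\sim}{\longrightarrow}\D(X_g).
\]
\end{thm}

\subsection{Birational classes}
By recovering $g$ from $X_g$, up to the evident symmetries, I prove the following.

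\begin{thm}[Theorem~\ref{thm.nonbir}]\label{key.nonbir}
For general $g$, the $3$-folds $X_g$ and $Y_g$ are not birational.
\end{thm}

The two $3$-folds are fibres of one smooth family over an open subset of $\GL(V)$. Moreover, a derived equivalence of Calabi--Yau $3$-folds induces an isomorphism of the polarized Hodge structures on $H^3(-,\Z)$ modulo torsion: see \cite{ADM,OR}. We therefore obtain further counterexamples to the birational Torelli problem, of the type found in \cite{OR,BCP}.

\begin{cor}
For general $g$, the $3$-folds $X_g$ and $Y_g$ are deformation equivalent and have isomorphic polarized Hodge structures on $H^3(-,\Z)$ modulo torsion, but are not birational.
\end{cor}

\subsection{Related constructions}
Taking $M=\Gr(2,5)$ and trivial $G$ in Section~\ref{sec.construction} gives the pair~(3). Its equivalence follows from the nonlinear form \cite{JLX,KP} of Kuznetsov's homological projective duality \cite{KuzHPD}. The covers $\tX_g$ are linear sections of joins of del Pezzo manifolds, and Inoue \cite{Inoue} has used such joins to find derived equivalent pairs of higher Picard rank.

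Case (A) is related to Rennemo's duality for the symmetric square of a projective space \cite{Ren}. The $3$-folds of case (C) are free quotients of intersections of four quadrics, a known class of varieties \cite{Hua}. Intersections of quadrics, and some of their quotients, have noncommutative partners defined by Clifford algebras \cite{KuzQuad,BL}. What is new here is that, for the diagonal action of $G$, both the quotient and its partner are smooth varieties of Picard rank one.

My proof does not quote a duality theorem. However, it works on the resolved join of Kuznetsov and Perry \cite{KP}, and its vanishing arguments are modelled on those of \cite{KuzHPD}. The reduction of Theorem~\ref{key.nonbir} to a question about double cosets follows the strategy of \cite{OR,BCP}.

\subsection{Contents}
Section~\ref{sec.geometry} gives the basic vanishing result and proves Proposition~\ref{key.invariants}. Section~\ref{sec.outline} reduces Theorem~\ref{key.equiv} to two statements about the fibres of $\cP$, which are established in Sections~\ref{sec.matrices} and~\ref{sec.kernel}. Theorem~\ref{key.nonbir} is proved in Section~\ref{sec.nonbir}.

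\section{Geometry of the $3$-folds}\label{sec.geometry}

Put $d=3,2,2$ in cases (A), (B), (C), respectively, and let $H$ be the class of $\mu^*\cO(1)$. In every case $\mu(M)$ spans $\P(V)$, and
\begin{equation}\label{eq.numerics}
\dim V=2d,\qquad \dim M=d+1,\qquad -K_M=dH,\qquad \dim M^\gamma=d-1\quad\text{for }1\neq\gamma\in G.
\end{equation}
I often drop the subscript $g$. ``General'' means outside a proper Zariski closed subset.

\subsection{A window on the join}
In cases (A) and (B), let $n=|G|$ and index the factors of $M$ by $\Z/n$. Let $h_i$ be the hyperplane class of the $i$th factor, so that $H=\sum h_i$, and put $\cE=\bigoplus_i\cO(-h_i)$. In case (C), where $H$ is the class of $\cO(2)$, put $n=2$ and $\cE=\cO(-1)^{\oplus2}$. Thus $\cE$ always has rank~$n$. Call a line bundle on $M$ \emph{basic} if it is trivial or a summand of $\cE$.

\begin{lem}\label{lem.block}
If $L$ and $L'$ are basic, then $\RHom_M(L,L'(-aH))=0$ for $0<a<d$.
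\end{lem}

\begin{proof}
We check that $L^{-1}\otimes L'(-aH)$ is acyclic. In case (A), its bidegree either has an entry $-a\in\{-1,-2\}$, or is a permutation of $(0,-2)$ or $(-1,-3)$. In case (B), it has degree $-1$ on at least one of the three factors. In case (C), it has degree $-1$, $-2$, or $-3$ on $\P^3$.
\end{proof}

Write $H_1$ and $H_2$ for the two pullbacks of $H$ to $M\times M$, and let
\[
\pi\colon\ J=\P\big(\cO(-H_1)\oplus\cO(-H_2)\big)\to M\times M
\]
be the bundle of lines. It has dimension $2d+3$. Let $\cO(-\xi)$ be the tautological line bundle, and let $s,t$ be the components of its inclusion in $\cO(-H_1)\oplus\cO(-H_2)$. For $k>0$ we have
\begin{equation}\label{eq.push}
R\pi_*\cO(-k\xi)=\bigoplus_{a+b=k,\ a,b>0}\cO(-aH_1-bH_2)[-1].
\end{equation}

\begin{defn}
The \emph{window} $\W\subset\D(J)$ is the triangulated subcategory generated by the line bundles $\pi^*(L\boxtimes L')$ with $L$ and $L'$ basic.
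\end{defn}

\begin{prop}\label{prop.window}
If $\cF,\cF'\in\W$, then $\RHom_J(\cF,\cF'(-k\xi))=0$ for $0<k<2d$.
\end{prop}

\begin{proof}
It suffices to treat generators. In each summand of \eqref{eq.push}, one of $a$ and $b$ is less than~$d$. Apply Lemma~\ref{lem.block} and the K\"unneth formula.
\end{proof}

\subsection{The covers}
Consider the section
\[
f=s\,\mu(u)-t\,g\mu(u')\ \in\ H^0\big(J,V\otimes\cO(\xi)\big).
\]
Its zero scheme lies in $J^\circ=\{st\neq0\}$, and $\pi$ identifies it with $\tX$. On $\tX$ the classes $\xi$, $H_1$, and $H_2$ agree, and I call them all $H$.

For $p\in V$ put $f_p=\langle p,f\rangle$. For a subspace $V'\subset V$, let $K(V')$ be the Koszul complex of the sections $f_p$ with $p\in V'$. Its term in degree $-k$ is $\wedge^kV'\otimes\cO(-k\xi)$. In cases (A) and (B), write $h_i$ and $h_i'$ for the hyperplane classes coming from the first and second copies of $M$.

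\begin{lem}\label{lem.cover}
For general $g$ the following hold.
\begin{enumerate}
\item[(i)] $\tX$ is a Calabi--Yau $3$-fold on which $G$ acts freely.
\item[(ii)] The image of $\tX$ in $\P(V)$, under $\mu(u)$ or $\mu(u')$, lies in no hyperplane.
\item[(iii)] In cases {\rm(A)} and {\rm(B)}, the $2n$ projections $\tX\to\P(U)$ are given by the complete linear systems $|h_i|$ and $|h_i'|$.
\end{enumerate}
\end{lem}

\begin{proof}
By Kleiman transversality \cite{Kleiman} and \eqref{eq.numerics}, the fibre product $\tX$ is smooth of dimension~$3$, and it misses $M^\gamma\times M^\gamma$ for $\gamma\neq1$. So $G$ acts freely, and $K(V)$ resolves $\cO_{\tX}$. The normal bundle of $\tX$ in $M\times M$ is the pullback of $T_{\P(V)}$, so adjunction gives $K_{\tX}=-dH-dH+2dH=0$.

By Proposition~\ref{prop.window}, only the two end terms of $K(V)$ have cohomology. For $\cO(-2d\xi)$ it comes from the summand $a=b=d$ of \eqref{eq.push}, and is $\C$ in degree $2d+3$. Thus $R\Gamma(\cO_{\tX})=\C\oplus\C[-3]$, which completes (i).

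Twisting $K(V)$ by $\xi$ gives in the same way
\[
H^0(\tX,H)=\big(H^0(M,H)\oplus H^0(M,H)\big)\big/\{f_p\colon p\in V\}.
\]
Both components of $f_p$ are non-zero when $p\neq0$. Hence each summand injects, proving (ii).

For (iii), twist $K(V)$ by $h_i$. The terms with $0<k<2d$ are acyclic by Proposition~\ref{prop.window}. So is the term with $k=2d$, as $h_i-dH$ has degree $1-d$ on the $i$th factor $\P^{d-1}$. Therefore $H^0(\tX,h_i)=H^0(M,h_i)$, and likewise for $h_i'$.
\end{proof}

\subsection{Invariants}
Suppose first that we are in case (A) or (B). The map
\[
J^\circ\to\P(V\oplus V),\qquad \big(s\,\mu(u),\,t\,\mu(u')\big),
\]
is quasi-finite, and $\tX$ is the preimage of a general linear subspace of codimension $2d$, namely the graph of $g$. By the Lefschetz theorem for quasi-finite maps from smooth varieties \cite[Part~II, Section~1.2]{GM}, we have $\pi_i(J^\circ,\tX)=0$ for $i\leq\dim\tX=3$. Now $J^\circ$ is the $\C^*$-bundle on $M\times M$ given by the primitive class $H_1-H_2$. Hence $\tX$ is simply connected, and
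\begin{equation}\label{eq.pic}
\Pic\tX=H^2(\tX,\Z)=\Big(\bigoplus\nolimits_i\Z h_i\oplus\bigoplus\nolimits_i\Z h_i'\Big)\Big/\Big(\sum h_i-\sum h_i'\Big).
\end{equation}

The class of $\tX$ in $M\times M$ is $\sum_{a+b=2d-1}H_1^aH_2^b$. So for classes $\alpha$ and $\beta$ on $M$ of total codimension~$3$,
\begin{equation}\label{eq.intersect}
\int_{\tX}\alpha\boxtimes\beta=\deg\alpha\cdot\deg\beta,
\end{equation}
where degrees are taken with respect to $H$. On $M$ we have
\begin{equation}\label{eq.degrees}
\deg1=6,\qquad\deg h_i=6/n,\qquad\deg(h_ih_j)=d-1-\delta_{ij}.
\end{equation}

In case (C), consider instead the intersection of four quadrics
\begin{equation}\label{eq.quadrics}
\widehat X_g=\big\{[u:u']\in\P^7\colon (u_k^2)_k=g\,(u_k'^{\,2})_k\big\}.
\end{equation}
It is an \'etale double cover of $\tX$, with involution $[u:u']\mapsto[u:-u']$. It is therefore a smooth complete intersection, so it is simply connected with Picard group generated by $\cO(1)$. The involution and $G$ generate a group $\widehat G\cong(\Z/2)^3$ with quotient $X$. This group acts on the eight coordinates through its eight distinct characters.

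\begin{prop}\label{prop.invariants}
For general $g$, both $X_g$ and $Y_g$ are Calabi--Yau $3$-folds of Picard rank one, with invariants as in Proposition~$\ref{key.invariants}$.
\end{prop}

\begin{proof}
As $(g^T)^{-1}$ is general when $g$ is, it suffices to treat $X$. By Lemma~\ref{lem.cover}, $X$ is smooth with $H^1(\cO_X)=H^2(\cO_X)=0$ and $\chi(\cO_X)=\chi(\cO_{\tX})/|G|=0$. So $\omega_X$ has a non-zero section. This vanishes nowhere, because its pullback to $\tX$ vanishes nowhere.

In cases (A) and (B) we have $\pi_1(X)=G$. The invariant part of \eqref{eq.pic} is $\Z H$, and $H$ descends to $X$. So $X$ has Picard rank one, and degree $36/n$ by \eqref{eq.intersect}. Since $c_1(\tX)=0$, the normal bundle sequence in $M\times M$ gives
\[
3\,e(\tX)=6\operatorname{ch}_3(T_{\tX})=d\sum\nolimits_i\big(h_i^3+h_i'^{\,3}\big)-2d\,H^3=-72d.
\]
Hence $e(X)=-24d/n$.

In case (C) we have $\pi_1(X)=\widehat G$, and $\cO(1)$ descends to $X$. The $3$-fold $\widehat X$ has degree $16$ and Euler characteristic $-128$, and we divide these by $8$. In all cases $h^{2,1}=1-e/2$.
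\end{proof}

\section{Outline of the equivalence}\label{sec.outline}

I will define a sheaf $\cP$ on $X\times Y$ whose fibres $\cP_y$ are supported on hyperplane sections of $X$. The hyperplane determines $y$ up to finitely many choices. For different hyperplanes, the window will show that the fibres are orthogonal. For equal hyperplanes it is enough to compute homomorphisms, by the following simple instance of a method of Bridgeland and Maciocia \cite{BM}.

\begin{prop}\label{prop.criterion}
Let $X$ and $Y$ be Calabi--Yau $3$-folds, $\rho\colon Y\to\P^N$ a finite morphism, and $\cP$ a coherent sheaf on $X\times Y$ flat over $Y$. Suppose that for all $y,z\in Y$:
\begin{enumerate}
\item[(i)] $\Hom(\cP_y,\cP_z)$ is $\C$ if $y=z$, and zero otherwise;
\item[(ii)] $\RHom(\cP_y,\cP_z)=0$ if $\rho(y)\neq\rho(z)$.
\end{enumerate}
Then $\cP$ is the kernel of an equivalence $\D(Y)\to\D(X)$.
\end{prop}

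\begin{proof}
There is a perfect complex on $Y\times Y$ whose derived fibre at $(y,z)$ is $\RHom(\cP_y,\cP_z)$. Off the diagonal these fibres have cohomology only in degrees $1$ and $2$, by (i) and Serre duality. So near a point off the diagonal, the complex is represented by a single map of free modules.

By (ii) this map is invertible outside $Y\times_{\P^N}Y$, which has codimension $3$. It is therefore a square matrix whose determinant does not vanish in codimension one, and so it is invertible everywhere. Thus $\RHom(\cP_y,\cP_z)=0$ whenever $y\neq z$.

We also have $\Hom(\cP_y,\cP_y)=\C$, and $\Ext^i(\cP_y,\cP_y)=0$ unless $0\leq i\leq3$. These conditions make the functor fully faithful, by the criterion of Bondal and Orlov \cite{BO}. As $\cP_y\otimes\omega_X\cong\cP_y$, it is an equivalence \cite[Theorem~1.1]{Bri}.
\end{proof}

\section{Determinantal sheaves}\label{sec.matrices}

This section concerns a single copy of $M$, and does not involve $g$. I define a morphism
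\[
A\colon\ \cE\boxtimes\cO\to\cO\boxtimes\cE^\vee
\]
on $M\times M$, written as an $n\times n$ matrix $A(u,v)$ in homogeneous coordinates.

\subsection{The matrices}
In cases (A) and (B), let $\omega$ be a primitive $n$th root of unity. Take the entry in row $j$ and column $i$ to be
\[
A(u,v)_{ji}=\omega^{ij}\langle u_i,v_j\rangle,\qquad i,j\in\Z/n.
\]
In case (C), let $\q_0=1,\q_1,\q_2,\q_3\in\mathrm{SU}(2)$ be the standard unit quaternions, and take
\[
A(u,v)=\sum\nolimits_k u_kv_k\,\q_k.
\]

\begin{lem}\label{lem.det}
The determinant of $A(u,v)$ is a non-zero constant multiple of $\langle\mu(u),\mu(v)\rangle$.
\end{lem}

\begin{proof}
In case (C) the determinant is $\sum u_k^2v_k^2$. Otherwise put $a_{ij}=\langle u_i,v_j\rangle$. In case (A) the determinant is $-a_{00}a_{11}-a_{01}a_{10}$, which is P\'olya's conversion of a $2\times2$ permanent.

In case (B), let $\Sigma_+$ and $\Sigma_-$ be the sums of $\prod_ia_{i,\tau(i)}$ over the even and odd permutations $\tau$ of $\Z/3$. As $\dim U=2$, the matrix $(a_{ij})$ is singular, so $\Sigma_+=\Sigma_-=\frac12\per(a_{ij})$. The even permutations are $i\mapsto k+i$ and the odd ones are $i\mapsto k-i$. For these, $\sum_ii\,\tau(i)$ is congruent to $2$ and $1$, respectively. Hence $\det A=\omega^2\Sigma_+-\omega\Sigma_-=\frac12(\omega^2-\omega)\per(a_{ij})$.
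\end{proof}

Let $\overline A$ be obtained from $A$ by conjugating its coefficients, and let $\cL$ and $\bL$ be the cokernels of $A$ and $\overline A$. By the lemma, the restriction $\cL_v$ of $\cL$ to $M\times\{v\}$ has a resolution
\begin{equation}\label{eq.res}
0\to\cE\xrightarrow{\,A(-,v)\,}\cO^{\oplus n}\to\cL_v\to0,
\end{equation}
and is annihilated by the non-zero section $\langle\mu(-),\mu(v)\rangle$. The same holds for $\bL_v$.

\subsection{Symmetries}\label{sec.symm}
In cases (A) and (B), let $\sigma\in G$ act by $(\sigma u)_i=u_{i+1}$. Define matrices $S$ and $D$ on the standard basis by $Se_i=e_{i+1}$ and $De_i=\omega^ie_i$. Then
\[
A(\sigma u,v)=D^{-1}A(u,v)\,S,\qquad A(u,\sigma v)=S^{-1}A(u,v)\,D^{-1}.
\]
So the two generators of $G\times G$ lift to the target and source of $A$, through the pairs $(D^{-1},S^{-1})$ and $(S^{-1},D)$. These pairs have order $n$. They commute up to a common scalar, because
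\[
D^{-1}S^{-1}=\omega\,S^{-1}D^{-1},\qquad S^{-1}D=\omega\,DS^{-1}.
\]

In case (C), define signs by $\q_l\q_k\q_l^{-1}=\epsilon_{lk}\q_k$. The elements of $G$ are the maps $\gamma_l\colon u_k\mapsto\epsilon_{lk}u_k$, and
\[
A(\gamma_lu,v)=A(u,\gamma_lv)=\q_l\,A(u,v)\,\q_l^{-1}.
\]
The pairs $(\q_l,\q_l)$ satisfy the relations of $G\times G$ up to sign.

In every case, $\cL$ thus has a projective $G\times G$-linearization whose cocycle takes values in roots of unity. The group acts on homogeneous coordinates by real matrices. So conjugating all the formulas gives a projective linearization of $\bL$ with the inverse cocycle.

\subsection{Homomorphisms}
The first factor of $G\times G$ acts linearly on $\Hom(\cL_v,\cL_w)$, as the scalars cancel. Define an isomorphism $\gamma\mapsto\chi_\gamma$ from $G$ to its character group by $\chi_{\sigma^k}(\sigma)=\omega^k$ in cases (A) and (B), and by $\chi_{\gamma_l}(\gamma_m)=\epsilon_{ml}$ in case (C).

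\begin{lem}\label{lem.hom}
For $v,w\in M$ and $\gamma\in G$, the $\chi_\gamma$-eigenspace of $\Hom(\cL_v,\cL_w)$ is one-dimensional if $w=\gamma v$, and zero otherwise. The same is true of the $\chi_\gamma^{-1}$-eigenspace of $\Hom(\bL_v,\bL_w)$.
\end{lem}

\begin{proof}
As $R\Gamma(\cE)=0$, a homomorphism lifts uniquely to the resolutions \eqref{eq.res}. It is thus a pair $\alpha\in\End(\C^n)$, $\beta\in\End(\cE)$ such that
\begin{equation}\label{eq.chain}
\alpha\,A(-,v)=A(-,w)\,\beta.
\end{equation}

In cases (A) and (B), $\beta$ is diagonal, with entries $\beta_i$ say. Define $\phi_v\colon U\to\C^n$ by $\phi_v(x)=(\langle x,v_j\rangle)_j$. Column $i$ of \eqref{eq.chain} then reads
\[
\alpha D^i\phi_v=\beta_iD^i\phi_w.
\]
The element $\sigma$ sends $(\alpha,\beta)$ to $(D^{-1}\alpha D,S^{-1}\beta S)$. The pair has eigenvalue $\omega^k$ precisely when $\beta_i=\omega^{ki}\beta_0$ and the only non-zero entries of $\alpha$ are among the $\alpha_{j,j+k}$. For such a pair, the $n$ column equations are all equivalent to the one for $i=0$, which is
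\[
\alpha_{j,j+k}\,v_{j+k}=\beta_0\,w_j\qquad\text{for all }j.
\]
The vectors $v_j$ and $w_j$ are non-zero. So there is a non-zero solution exactly when $w=\sigma^kv$ in $M$, and it is then unique up to scale.

In case (C), $G$ acts on the $2\times2$ matrices $\alpha$ and $\beta$ by conjugation. A $\chi_{\gamma_l}$-eigenvector has the form $(a\,\q_l,b\,\q_l)$ for scalars $a$ and $b$. Equation \eqref{eq.chain} becomes $a\,\gamma_lv=b\,w$, and the claim follows.

The calculation for $\bL$ is the same, with the eigenvalues conjugated.
\end{proof}

\section{The Fourier--Mukai kernel}\label{sec.kernel}

Fix a general $g$. Put $\tY=\tX_{(g^T)^{-1}}$, so that
\[
\tY=\big\{(v,v')\in M\times M\colon g^T\mu(v)=\mu(v')\big\}.
\]
The map $(v,v')\mapsto\mu(v)$ descends to a finite morphism $\rho\colon Y\to\P(V)$.

\begin{defn}
Let $\tP$ be the tensor product, on $\tX\times\tY$, of the pullback of $\cL$ along $(u,v)$ and the pullback of $\bL$ along $(u',v')$. The pullbacks and the tensor product here are not derived. The two cocycles of Section~\ref{sec.symm} cancel, so $\tP$ is $G\times G$-equivariant. Let $\cP$ be its descent to $X\times Y$.
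\end{defn}

\subsection{Resolving the fibres}
For $y=(v,v')\in\tY$, define a sheaf on $J$ by
\[
\cF_y=\pi^*\big(\cL_v\boxtimes\bL_{v'}\big),\qquad\text{so that}\qquad \tP_y=\cF_y\otimes\cO_{\tX}.
\]
The product of the resolutions \eqref{eq.res} shows that $\cF_y\in\W$. This resolution has length two, and the support of $\cF_y$ has codimension two, so $\cF_y$ is Cohen--Macaulay of dimension $2d+1$.

Let $p\in V$ represent $\mu(v)$. Then $g^Tp$ represents $\mu(v')$, so $\cF_y$ is annihilated by both $\langle p,\mu(u)\rangle$ and $\langle p,g\mu(u')\rangle$. In particular, it is annihilated by $f_p$.

\begin{lem}\label{lem.koszul}
If $V=\C p\oplus V'$, then $\cF_y\otimes K(V')$ is a resolution of $\tP_y$. Furthermore, $\cP$ is flat over $Y$.
\end{lem}

\begin{proof}
As $f_p$ annihilates $\cF_y$, the zeroth cohomology of the complex is $\tP_y$. This sheaf is supported where $\langle p,\mu(u)\rangle$ vanishes on $\tX$, which is a surface by Lemma~\ref{lem.cover}(ii). The $2d-1$ sections indexed by a basis of $V'$ therefore lower the dimension of the Cohen--Macaulay sheaf $\cF_y$ by $2d-1$. So they form a regular sequence on it, proving the first claim.

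It follows that the Hilbert polynomial of $\tP_y$ does not depend on $y$. As $\tY$ is reduced, $\tP$ is flat over $\tY$, and this property descends.
\end{proof}

\subsection{Comparing two fibres}
Take points $y=(v,v')$ and $z=(w,w')$ of $\tY$.

\begin{prop}\label{prop.hom}
The dimension of $\Hom_{\tX}(\tP_y,\tP_z)^G$ is the number of $\gamma\in G$ with $\gamma y=z$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.koszul}, the cone of $\cF_z\to\tP_z$ is built from the sheaves $\cF_z(-k\xi)$ with $0<k<2d$. Proposition~\ref{prop.window} and adjunction then give
\[
\Hom_J(\cF_y,\cF_z)\cong\Hom_J(\cF_y,\tP_z)\cong\Hom_{\tX}(\tP_y,\tP_z).
\]
By the K\"unneth formula, this says that the natural map
\[
\Hom(\cL_v,\cL_w)\otimes\Hom(\bL_{v'},\bL_{w'})\to\Hom_{\tX}(\tP_y,\tP_z)
\]
is an isomorphism. It is $G$-equivariant by construction. The invariants on the left are the sum, over $\gamma\in G$, of the $\chi_\gamma$-eigenspace of the first factor tensored with the $\chi_\gamma^{-1}$-eigenspace of the second. By Lemma~\ref{lem.hom}, this summand is $\C$ if $\gamma v=w$ and $\gamma v'=w'$, and zero otherwise.
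\end{proof}

\begin{prop}\label{prop.orth}
If $\mu(v)\neq\mu(w)$ in $\P(V)$, then $\RHom_{\tX}(\tP_y,\tP_z)=0$.
\end{prop}

\begin{proof}
Let $p$ and $q$ represent $\mu(v)$ and $\mu(w)$, and write $V=\C p\oplus\C q\oplus V''$. Let $J_p$ be the Cartier divisor $\{f_p=0\}$, with inclusions
\[
\tX\overset{i}{\longrightarrow}J_p\overset{j}{\longrightarrow}J.
\]
We may regard $\cF_y$ as a sheaf on $J_p$. The restriction of $K(\C q\oplus V'')$ to $J_p$ resolves $\cO_{\tX}$, so Lemma~\ref{lem.koszul} for $y$ shows that
\[
Li^*\cF_y\cong\tP_y.
\]
Next put $\cK=\cF_z\otimes K(V'')$. Then $j_*Lj^*\cK\cong\cF_z\otimes K(\C p\oplus V'')$, so Lemma~\ref{lem.koszul} for $z$ shows that
\[
Lj^*\cK\cong i_*\tP_z.
\]
The right adjoint of $j_*$ is $Lj^*(-)\otimes\cO(\xi)[-1]$. Therefore
\[
\RHom_{\tX}(\tP_y,\tP_z)\cong\RHom_{J_p}(\cF_y,Lj^*\cK)\cong\RHom_J\big(\cF_y,\cK(-\xi)\big)[1].
\]
As $\dim V''=2d-2$, the terms of $\cK(-\xi)$ are sums of sheaves $\cF_z(-k\xi)$ with $0<k<2d$. The right-hand side vanishes by Proposition~\ref{prop.window}.
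\end{proof}

\begin{thm}\label{thm.equiv}
For general $g$, the sheaf $\cP$ is the kernel of an equivalence $\D(Y_g)\to\D(X_g)$.
\end{thm}

\begin{proof}
The $\Ext$ groups between fibres of $\cP$ are the $G$-invariants of those between the corresponding fibres of $\tP$. As $G$ acts freely on $\tY$, Proposition~\ref{prop.hom} gives condition (i) of Proposition~\ref{prop.criterion}. Proposition~\ref{prop.orth} gives condition (ii), and Lemma~\ref{lem.koszul} gives flatness.
\end{proof}

\section{Non-birationality}\label{sec.nonbir}

In this section I determine which $X_g$ can be isomorphic, and deduce Theorem~\ref{key.nonbir}. The elements $g$ and $g'$ below are assumed to lie in the open set where the results of Section~\ref{sec.geometry} hold.

\subsection{Cases (A) and (B)}
Let $\Gamma$ be the image of $\SL(U)$ in $\PGL(V)$.

\begin{lem}\label{lem.isom}
If $X_g\cong X_{g'}$, then the class of $g'$ in $\PGL(V)$ lies in $\Gamma g\Gamma$ or $\Gamma g^{-1}\Gamma$.
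\end{lem}

\begin{proof}
An isomorphism lifts to an isomorphism $\varphi\colon\tX_g\to\tX_{g'}$ of universal covers which normalizes~$G$. It preserves $H$, the ample generator of the invariant part of \eqref{eq.pic}.

For a class $L=\sum a_ih_i+\sum b_ih_i'$, formulas \eqref{eq.intersect} and \eqref{eq.degrees} give
\begin{gather*}
H^2L=\frac{36}{n}\sum\nolimits_i(a_i+b_i),\\
(H^2L)^2-36\,HL^2=\frac{216}{n}\sum\nolimits_{i<j}\big((a_i-a_j)^2+(b_i-b_j)^2\big).
\end{gather*}
Suppose that $\sum(a_i+b_i)=1$. The integer vectors $a$ and $b$ cannot both be constant, so the sum of squares is at least $n-1$. Equality requires one of them to be constant, and the other to differ from a constant vector by $\pm1$ in a single entry. Reducing $\sum(a_i+b_i)=1$ modulo $n$ shows that the sign may be taken to be $+$. So equality holds exactly for the classes $h_i$ and $h_i'$.

It follows that $\varphi$ permutes these $2n$ classes, and either preserves or exchanges their two $G$-orbits. By Lemma~\ref{lem.cover}(iii), $\varphi$ extends to an automorphism of $M\times M$. Such an extension is unique, as the $2n$ projections $\tX_g\to\P(U)$ are surjective and have distinct classes. The extension therefore also normalizes $G$.

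Exchanging the two copies of $M$ replaces $g$ by $g^{-1}$. So we may assume that $\varphi=(\varphi_1,\varphi_2)$, where each $\varphi_k$ normalizes $G$ in $\operatorname{Aut}M=\PGL(U)^n\rtimes S_n$. This normalizer is $\PGL(U)\times S_n$, with $\PGL(U)$ embedded diagonally. Hence $\varphi_k$ covers an element $c_k\in\Gamma$.

Now $c_1g$ and $g'c_2$ agree on the image of $\tX_g$ under $\mu(u')$. This image is irreducible, and it spans $\P(V)$ by Lemma~\ref{lem.cover}(ii). Two distinct projective transformations agree only on a finite union of proper linear subspaces, so $c_1g=g'c_2$.
\end{proof}

\begin{lem}\label{lem.cosets}
For general $g$, the class of $g^T$ lies in neither $\Gamma g\Gamma$ nor $\Gamma g^{-1}\Gamma$.
\end{lem}

\begin{proof}
Let $F_1$ and $F_2$ be $\SL(U)$-invariant forms of the same degree $k$ on $\wedge^rV$. Using the bilinear form, view them as symmetric tensors in $(\wedge^rV)^{\otimes k}$. These tensors are invariant, as $\SL(U)$ is closed under transposition. For $g\in\End(V)$ put
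\[
[F_1,F_2](g)=\big\langle F_1,(\wedge^rg)^{\otimes k}F_2\big\rangle.
\]
This is a polynomial of degree $rk$, invariant under left and right multiplication by $\SL(U)$. If $g$ has rank $r$, then $\wedge^rg=x\,\langle x',-\rangle$ for decomposable $x,x'\in\wedge^rV$, and
\begin{equation}\label{eq.rank}
[F_1,F_2](g)=F_1(x)F_2(x').
\end{equation}
All non-zero decomposable $x$ and $x'$ occur, and transposing $g$ exchanges them.

First take $r=d$. We have $\dim\Gr(d,V)=d^2>\dim\SL(U)$, so by Rosenlicht's theorem there is a non-constant invariant rational function on $\Gr(d,V)$. The Pl\"ucker ring is factorial, and $\SL(U)$ is reductive with no non-trivial characters. So this function is a ratio $F_2/F_1$ of invariant forms on $\wedge^dV$. The rational function
\[
I=[F_1,F_2]/[F_1,F_1]
\]
on $\P(\End V)$ is constant on double cosets. By \eqref{eq.rank}, $I(g)\neq I(g^T)$ for general $g$ of rank $d$, and hence for general $g$. This gives the first claim.

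Next take $r=1$, and let $F$ be the discriminant of a ternary quadratic or binary cubic form, of degree $k$. The function
\[
I'=[F,F]^{2d}/\det\nolimits^k
\]
is also constant on double cosets. Along the divisor $\det g=0$, the function $I'(g^T)$ has a pole of order at most $k$. On the other hand,
\[
I'(g^{-1})=I'(\adj g)=[F,F](\adj g)^{2d}\big/(\det g)^{(2d-1)k}.
\]
The adjugate of a general singular matrix is a general matrix of rank one. By \eqref{eq.rank}, $I'(g^{-1})$ therefore has a pole of order exactly $(2d-1)k>k$. So $I'(g^T)\neq I'(g^{-1})$ for general $g$.
\end{proof}

\subsection{Case (C)}
Let $L_g=\{(gx,x)\colon x\in\C^4\}\subset\C^8$. The $3$-fold \eqref{eq.quadrics} consists of the points whose vector of squared coordinates lies in $L_g$. After changing the signs of the last four coordinates, $L_{(g^T)^{-1}}$ becomes $L_g^\perp$. Thus $X_g$ and $Y_g$ are covers of $\P^3$ branched along Gale dual arrangements of eight planes.

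\begin{lem}\label{lem.isomC}
If $X_g\cong X_{g'}$, then some monomial matrix carries $L_g$ to $L_{g'}$.
\end{lem}

\begin{proof}
An isomorphism lifts to the universal covers \eqref{eq.quadrics}. The lift preserves $\cO(1)$, so it comes from an element of $\PGL_8$ normalizing $\widehat G$. The points of $\P^7$ fixed by $\widehat G$ are the eight coordinate points, so this element is monomial. It carries the quadrics containing one cover to the quadrics containing the other, and squaring its entries gives the required matrix.
\end{proof}

\begin{lem}\label{lem.gale}
For general $L\in\Gr(4,8)$, no monomial matrix carries $L$ to $L^\perp$.
\end{lem}

\begin{proof}
The Pl\"ucker coordinates satisfy $p_I(L^\perp)=\pm p_{I^c}(L)$, up to a common factor. If the lemma fails, then there is a fixed permutation $\tau$ such that, on a dense set of $L$,
\[
p_{I^c}=\pm\,p_{\tau I}\prod\nolimits_{i\in I}t_i\qquad\text{for all }I,
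\]
with non-zero scalars $t_i$ depending on $L$ and signs depending only on $I$.

Take four-element sets $I$ and $K$ with $|I\cap K|=2$. Let $\{I',K'\}$ be a different pair of four-element sets with the same union and intersection. Eliminating the $t_i$ gives an identity
\[
p_{I^c}\,p_{K^c}\,p_{\tau I'}\,p_{\tau K'}=\pm\,p_{I'^c}\,p_{K'^c}\,p_{\tau I}\,p_{\tau K}
\]
on $\Gr(4,8)$. The Pl\"ucker coordinates define distinct prime divisors, so $\tau I$ is $I^c$ or $K^c$. Varying $K$ shows that $\tau I=I^c$ for every $I$. This is impossible when $I$ contains both $1$ and $\tau(1)$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm.nonbir}
For general $g$, the $3$-folds $X_g$ and $Y_g$ are not birational.
\end{thm}

\begin{proof}
A birational map between Calabi--Yau $3$-folds is an isomorphism in codimension one. In Picard rank one it takes an ample divisor to an ample divisor, and so is an isomorphism. But $X_g\not\cong X_{(g^T)^{-1}}$, by Lemmas~\ref{lem.isom} and~\ref{lem.cosets} in cases (A) and (B), and by Lemmas~\ref{lem.isomC} and~\ref{lem.gale} in case~(C).
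\end{proof}

\begin{rem}
Lemmas~\ref{lem.isom} and~\ref{lem.isomC} show that the $X_g$ depend on at least $35-16$, $15-6$, and $16-7$ effective parameters in the three cases. These numbers equal $h^{2,1}$. So each construction fills a dense subset of a component of the moduli space, and $X_g\mapsto Y_g$ is not confined to a special locus in it.
\end{rem}

\begin{rem}
I do not construct mirrors here. By analogy with \cite{Inoue}, one expects their fundamental periods to be the Hadamard squares $\sum c_m^2z^m$, where $c_m$ is
\[
\sum_{i+j=m}\Big(\frac{m!}{i!\,j!}\Big)^3,\qquad
\sum_{i+j+k=m}\Big(\frac{m!}{i!\,j!\,k!}\Big)^2,\qquad
\binom{2m}{m}^2
\]
in the three cases, with $X_g$ and $Y_g$ appearing at $z=0$ and $z=\infty$. Whether there are further pairs of Picard rank one with both members simply connected remains open.
\end{rem}

\end{document}
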